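\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{{\vec{s}}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Sss}{\Sigma_{\mathrm{ss}}}
\newcommand{\Sm}{\Sigma_{\mathrm{m}}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ps}[1]{[[#1]]}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
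\DeclareMathOperator{\Ak}{Ak}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\loc}{loc}

\begin{document}
\title{Akashi series of signed Selmer groups of elliptic curves\\ via generators and relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent Let $p$ be an odd prime. Lei and Lim computed the Akashi series of the signed Selmer groups of an elliptic curve over a $\Zp^d$-extension, allowing ordinary, multiplicative and supersingular reduction above $p$. We give a short proof of their theorem by counting the generators and relations of an extended Selmer group. We also correct the factor contributed by the split multiplicative primes that decompose in the cyclotomic $\Zp$-extension.
\end{abstract}

\section{Introduction}

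Fix an odd prime $p$, an elliptic curve $E$ over a number field $F'$ and a finite extension $F/F'$. Let $F_\infty$ be a $\Zp^d$-extension of $F$ containing the cyclotomic $\Zp$-extension $F^\cyc$, and put $G=\Gal(F_\infty/F)$, $H=\Gal(F_\infty/F^\cyc)$ and $\Ga=G/H$. Write $T=\gamma-1$ for a topological generator $\gamma$ of $\Ga$. The Akashi series of a $\Zp\ps G$-module is the alternating product of the characteristic power series of its $H$-homology groups. For Selmer groups at ordinary primes, it was computed over more general $p$-adic Lie extensions by Coates, Schneider and Sujatha \cite{CSS} and by Zerbes \cite{Ze}. Tan \cite{Tan} studied the closely related question of how characteristic ideals specialize in a $\Zp^d$-extension.

At a supersingular prime, one replaces the usual local condition by one of Kobayashi's plus and minus conditions \cite{Kob}, as extended by Kim \cite{Kim} and by Kitajima and Otsuki \cite{KO}. A choice $\fs$ of one sign for each such prime gives a signed Selmer group, whose Pontryagin dual is denoted by $X^\fs$. Lei and Lim \cite{LL} computed its Akashi series under hypotheses (S1)--(S4), which are recalled in \S\ref{S:Selmer}. The purpose of this article is to give a simpler proof of their result, in the following form.

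\begin{theorem}\label{thm:A}
Assume $(S1)$--$(S4)$, and that $X^\fs(E/F^\cyc)$ is $\Zp\ps\Ga$-torsion. Then $X^\fs(E/F_\infty)$ is $\Zp\ps G$-torsion and has a well-defined Akashi series. Up to a unit,
\[
\Ak_H\big(X^\fs(E/F_\infty)\big)=\Char_\Ga\big(X^\fs(E/F^\cyc)\big)\cdot\prod_{v\in\Sm}\big((1+T)^{n_v}-1\big).
\]
Here $\Sm$ is the set of primes $v\mid p$ of $F$ of split multiplicative reduction whose decomposition group in $G$ meets $H$ nontrivially, and $n_v$ is the number of primes of $F^\cyc$ above $v$.
\end{theorem}

In \cite[Theorem~1.1]{LL}, the last product is written $T^r$, where $r=\sum_{v\in\Sm}n_v$. The two expressions agree exactly when every $n_v$ is $1$, as happens if $p$ is at most tamely ramified in $F$. Otherwise $T^r$ has to be replaced by our product, because $\Ga$ permutes the primes above $v$. Example~\ref{example} shows that this case occurs. The same local factor appears in \cite[Theorem~1]{Tan}.

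As in \cite{LL}, there is a consequence for Euler characteristics.

\begin{theorem}\label{thm:E}
Assume $(S1)$--$(S4)$, and that no prime of $F$ above $p$ is of split multiplicative reduction. If $\chi(\Ga,X^\fs(E/F^\cyc))$ is well-defined, then so is $\chi(G,X^\fs(E/F_\infty))$, and the two are equal.
\end{theorem}

Inserting the cyclotomic value found by Ahmed and Lim \cite[Theorem~2.3 and \S3]{AL} gives \cite[Theorem~1.2]{LL}.

The proof in \cite{LL} first shows that $X^\fs(E/F_\infty)$ is torsion. It then needs the vanishing of a global $H^2$ and the surjectivity of the global-to-local map, over both $F^\cyc$ and $F_\infty$. This rests on Poitou--Tate duality in the towers, corank formulas, Jannsen's spectral sequence and a two-variable version of the freeness theorem of \cite{KO}. Our proof uses none of these. We show that $X^\fs(E/F_\infty)$ lies, with an explicit quotient, in a module $\tX$ having as many relations as generators. The count is made over $F$ itself, with Tate's theorems for the finite module $E[p]$. Torsion and the Akashi series are then both read off from one determinant. Besides classical facts on Galois cohomology and elliptic curves, the only result quoted in the proof is the Coates--Greenberg description of the ordinary local condition.

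Several of the ideas are borrowed. The module $\tX$ is dual to an extended Selmer group in the sense of Nekov\'a\v r \cite{Nek}, and square presentations are familiar from his theory. Kataoka \cite{Ka1,Ka2} has applied such complexes to signed Selmer groups for other purposes. We use only the definition of the complex, and bound relations by an $H^2$ as in deformation theory \cite{Maz}. The idea of deriving local descent from Kobayashi's exact sequence is taken from \cite{LL}, and the cohomological triviality through which we do so is a result of Lim \cite{Lim}. Both the exact sequence and the triviality are proved below.

Two algebraic lemmas are collected in \S\ref{S:alg}, and the local conditions are studied in \S\ref{S:local}. We construct $\tX$ in \S\ref{S:Selmer} and deduce the theorems in \S\ref{S:proofs}.

\section{Algebraic preliminaries}\label{S:alg}

\subsection{Akashi series}

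Put $\La=\Zp\ps G$ and $\La_\Ga=\Zp\ps\Ga$, and let $\fm$ be the maximal ideal of $\La$. We let $\La$ act on Pontryagin duals by $(\lambda\phi)(x)=\phi(\lambda x)$. The other usual convention twists every module by $g\mapsto g^{-1}$, which does not affect our theorems.

\begin{defn}
Let $M$ be a finitely generated $\La$-module. If all the groups $H_i(H,M)=\Tor_i^\La(\La_\Ga,M)$ are $\La_\Ga$-torsion, we call
\[
\Ak_H(M)=\prod_{i\ge0}\Char_\Ga\big(H_i(H,M)\big)^{(-1)^i}
\]
well-defined. Here $\Char_\Ga$ is the characteristic power series, and equalities between such series are meant up to a unit of $\La_\Ga$. Likewise, $\chi(G,M)=\prod_i|H_i(G,M)|^{(-1)^i}$ is called well-defined if all the $H_i(G,M)$ are finite.
\end{defn}

The long exact homology sequence shows that $\Ak_H$ is multiplicative in short exact sequences, and that it is well-defined for all three terms once it is so for two.

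\subsection{Square presentations and induced modules}

A \emph{square presentation} of $M$ is an exact sequence $\La^n\xrightarrow{\Theta}\La^n\to M\to0$. In this situation $\det\Theta$ kills $M$.

\begin{lemma}\label{square}
If $M$ has a square presentation and $M_H$ is $\La_\Ga$-torsion, then $M$ is $\La$-torsion, and $\Ak_H(M)$ is well-defined and equal to $\Char_\Ga(M_H)$.
\end{lemma}

\begin{proof}
The reduction $\overline\Theta$ of $\Theta$ to $\La_\Ga$ has cokernel $M_H$. Hence $\det\overline\Theta\ne0$, and so $\det\Theta\neq0$. Thus $M$ is torsion and $0\to\La^n\to\La^n\to M\to0$ is a free resolution. Since $\overline\Theta$ is injective, $H_i(H,M)=0$ for $i\ge1$.
\end{proof}

The next lemma is a variant of \cite[Lemma~4.5]{CSS}.

\begin{lemma}\label{induced}
Let $G'\subseteq G$ be a closed subgroup with open image $\Ga'$ in $\Ga$, and put $H'=H\cap G'$. Let $U=\La\otimes_{\Zp\ps{G'}}W$, where $W$ is a $\Zp\ps{G'}$-module that is finitely generated over $\Zp$. Then $\Ak_H(U)$ is well-defined. It equals $\Char_\Ga(U_H)$ if $H'=1$, and $1$ otherwise.
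\end{lemma}

\begin{proof}
Since $\La$ is flat over $\Zp\ps{G'}$ and $\La_\Ga$ is free of finite rank over $\Zp\ps{\Ga'}$,
\[
H_i(H,U)=\Tor_i^{\Zp\ps{G'}}(\La_\Ga,W)=\La_\Ga\otimes_{\Zp\ps{\Ga'}}H_i(H',W).
\]
These modules are finitely generated over $\Zp$, and vanish for $i\ge1$ if $H'=1$. If $H'\cong\Zp^k$ with $k\ge1$, choose a splitting $G'=H'\times\Ga'$. The groups $H_i(H',W)$ are then computed by a Koszul complex of $\Zp\ps{\Ga'}$-modules with terms $W^{\binom ki}$. So $\Ak_H(U)$ is $\Char_\Ga(\La_\Ga\otimes_{\Zp\ps{\Ga'}}W)$ raised to the power $\sum_i(-1)^i\binom ki=0$.
\end{proof}

\section{Elliptic curves over $p$-adic fields}\label{S:local}

From now on $A=E[p^\infty]$. For a Galois module $W$, we write $W(L)=H^0(L,W)$.

\subsection{The ordinary case}\label{S:ord}

Let $E$ have good ordinary or multiplicative reduction over a finite extension $K$ of $\Qp$. Then $A$ has an unramified quotient $D\cong\Qp/\Zp$ with divisible kernel. In the good case, $D$ is the $p$-primary torsion of the reduced curve. In the multiplicative case it comes from the Tate parametrization, and Frobenius acts by $1$ if the reduction is split and by $-1$ if not. The residue extension of $K^\cyc/K$ is finite of odd degree, so $D(K^\cyc)$ is finite unless the reduction is split multiplicative.

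For every algebraic extension $L$ of $K^\cyc$, Coates and Greenberg \cite[Proposition~4.3]{CG} proved that
\begin{equation}\label{eq:CG}
E(L)\otimes\Qp/\Zp=\ker\big(H^1(L,A)\to H^1(L,D)\big).
\end{equation}

\subsection{The supersingular case}\label{S:ss}

Let $E/\Qp$ have good reduction with $a_p=0$, and let $\hE$ be its formal group, so that $A=\hE[p^\infty]$. Let $K/\Qp$ be finite and unramified, and let $K_n$ be the $n$th layer of $K^\cyc$. In this subsection, $\Ga=\Gal(K^\cyc/K)$, with generator $\gamma=1+T$. The nonzero points of $\hE[p]$ have valuation $1/(p^2-1)$, while $K_n$ has ramification index $p^n$. Hence $A(K_n)=0$, and the formal logarithm embeds $\hE(K_n)$ as a lattice in $K_n$.

\begin{defn}
A point of $\hE(K_n)$ lies in $\hE^+(K_n)$ (resp.\ $\hE^-(K_n)$) if its trace to $K_{l+1}$ is defined over $K_l$ for every even (resp.\ odd) $l$ with $0\le l<n$.
\end{defn}

Write $K_n=V_0\oplus\dots\oplus V_n$, where $V_0=K$ and $V_j$ is the kernel of the trace $K_j\to K_{j-1}$. The condition at $l$ says that the logarithm has no component in $V_{l+1}$. Therefore
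\begin{equation}\label{eq:log}
\hE^\pm(K_n)=\log^{-1}(K_n^\pm),\qquad\text{where}\quad K_n^\pm=V_0\oplus\bigoplus_{1\le j\le n,\ (-1)^j=\pm1}V_j .
\end{equation}

The following lemma is due to Kobayashi \cite[\S8]{Kob} for $K=\Qp$; in \cite{LL} it is quoted from \cite[Proposition~2.6]{Kim}. To keep the article self-contained, we prove it using an operator familiar from \cite{Hon,PR}.

\begin{lemma}\label{decomp}
The sequence $0\to\hE(K)\to\hE^+(K_n)\oplus\hE^-(K_n)\to\hE(K_n)\to0$ is exact.
\end{lemma}

\begin{proof}
By \eqref{eq:log}, only surjectivity is in question. Let $\sigma$ be the Frobenius of $K$, let $I=z\cO_K\ps z$, and put $\varphi f=f^\sigma((1+z)^p-1)$. Since $a_p=0$, we have $[-p](z)\equiv z^{p^2}\bmod p$. So for $f\in\hE(I)$, the sum of $[p]f$ and $\varphi^2f$ in $\hE(I)$ lies in $pI$, and so does its logarithm. This gives a homomorphism
\[
\theta:\hE(I)\lra I,\qquad \theta(f)=(1+\varphi^2/p)\log f .
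\]
It sends $az^i+\cdots$ to $(a+p^{2i-1}\sigma^2a)z^i+\cdots$. It is thus bijective on the graded pieces of the $z$-adic filtration, and hence bijective.

Let $\zeta$ be a root of unity of order $q=p^{n+1}$. Every point of $\hE(K(\zeta))$ is $f(\zeta-1)$ for some $f\in I$. With $g=\theta(f)$, iterating $\log f=g-p^{-1}\varphi^2\log f$ gives the finite sum
\[
\log f(\zeta-1)=\sum_{k\ge0}(-p)^{-k}g^{\sigma^{2k}}(\zeta^{p^{2k}}-1).
\]
This depends only on $g$ modulo $(1+z)^q-1$. By Weierstrass division, we may therefore take $g$ to be a sum of terms $x((1+z)^a-1)$. So $\log\hE(K(\zeta))$ is the group generated by the elements
\[
\ell(x,\xi)=\sum_{k\ge0}(-p)^{-k}\sigma^{2k}(x)(\xi^{p^{2k}}-1),\qquad x\in\cO_K,\quad \xi^q=1 .
\]
The trace $\tau$ from $K(\zeta)$ to $K_n$ is surjective on $\hE$, as the degree is $p-1$. It sends a root of unity of order $p^{j+1}$ into $V_j$, and $1$ into $V_0$. Hence each $\tau\ell(x,\xi)$ lies in $K_n^+$ or in $K_n^-$, and \eqref{eq:log} finishes the proof.
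\end{proof}

Let $K_\infty$ be an unramified pro-$p$ extension of $K^\cyc$. It is the union of the fields $K'_n$, where $n\geq0$ and $K'$ runs over the finite unramified extensions of $K$ in $K_\infty$. In particular $A(K_\infty)=0$. For $L=K^\cyc$ or $K_\infty$, define $\hE^\pm(L)$ as the union over the finite layers. By \eqref{eq:log}, $\hE(L)/\hE^\pm(L)$ is torsion-free. So the Kummer map gives an exact sequence, which defines $J^\pm(L)$:
\begin{equation}\label{eq:J}
0\lra\hE^\pm(L)\otimes\Qp/\Zp\lra H^1(L,A)\lra J^\pm(L)\lra0 .
\end{equation}

\begin{proposition}\label{local}
Put $H'=\Gal(K_\infty/K^\cyc)$ and $m=[K:\Qp]$.
\begin{enumerate}
\item[$(a)$] Restriction induces an isomorphism $J^\pm(K^\cyc)\cong J^\pm(K_\infty)^{H'}$.
\item[$(b)$] The $\Zp\ps{\Gal(K_\infty/K)}$-module $J^\pm(K_\infty)^\vee$ can be generated by $m$ elements.
\end{enumerate}
\end{proposition}

\begin{proof}
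(a) Let $\Delta=\Gal(K'/K)=\Gal(K'_n/K_n)$. As $K'_n/K_n$ is unramified, each graded piece of the valuation filtration of $\hE(K'_n)$ is isomorphic to the residue field of $K'$, which is a free $\Fp[\Delta]$-module by the normal basis theorem. Successive approximation gives $H^i(\Delta,\hE(K'_n))=0$ for $i\ge1$ and $n\ge0$. By Lemma~\ref{decomp} for $K'$, the same holds for $\hE^\pm(K'_n)$.

In the limit, the torsion-free module $\hE^\pm(K_\infty)$ has no higher $H'$-cohomology, and its invariants are $\hE^\pm(K^\cyc)$. Consequently $\hE^\pm(K_\infty)\otimes\Qp/\Zp$ has no higher cohomology, and its invariants are $\hE^\pm(K^\cyc)\otimes\Qp/\Zp$. Also $H^1(K_\infty,A)^{H'}=H^1(K^\cyc,A)$, because $A(K_\infty)=0$. Now take $H'$-invariants in \eqref{eq:J}.

(b) Put $N=\hE^\pm(K^\cyc)$ and $J=J^\pm(K^\cyc)$. By (a) and Nakayama's lemma, it suffices to generate $J[p]^\vee$ by $m$ elements over the discrete valuation ring $\Omega=\Fp\ps T$. The first term of \eqref{eq:J} is divisible, so we have an exact sequence
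\[
0\lra N/p\lra B\lra J[p]\lra0,\qquad B=H^1(K^\cyc,A)[p].
\]
By local duality and the local Euler characteristic formula, $B^\Ga=H^1(K,E[p])$ has dimension $2m$. Choose a surjection $\Omega^{2m}\to B^\vee$. The kernel of the composite $\Omega^{2m}\to(N/p)^\vee$ maps onto $J[p]^\vee$. This kernel is free of rank $2m-\rho$, where $\rho$ is the $\Omega$-rank of $(N/p)^\vee$. So we need only show that $\rho\ge m$.

Let $t=\dim_KK_n^\pm$. The space $V_j$ is killed by the cyclotomic polynomial $\Phi_{p^j}(\gamma)$, which is $T^{\dim_KV_j}$ modulo $p$. By \eqref{eq:log}, $\hE^\pm(K_n)/p$ is therefore killed by $T^t$, has dimension $mt$, and injects into $N/p$. Hence $mt\le\dim_{\Fp}(N/p)[T^t]=\rho t+O(1)$. Letting $n\to\infty$ gives $\rho\ge m$.
\end{proof}

\section{Signed Selmer groups}\label{S:Selmer}

We return to the setting of the introduction. Let $\Sss$ be the set of primes of $F$ above $p$ at which $E$ has good supersingular reduction. The hypotheses of \cite{LL}, assumed from here on, are as follows.
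\begin{itemize}
\item[(S1)] The set $\Sss$ is not empty.
\item[(S2)] Each $v\in\Sss$ is unramified over a prime $u$ of $F'$ of good reduction, with $F'_u=\Qp$ and $a_u=0$.
\item[(S3)] At the other primes of $F$ above $p$, the reduction is good ordinary or multiplicative.
\item[(S4)] The field $F_\infty$ contains $F^\cyc$, and $F_\infty/F^\cyc$ is unramified above $\Sss$.
\end{itemize}

\subsection{Selmer groups over $F^\cyc$ and $F_\infty$}

Let $\Sigma$ be a finite set of primes of $F$ containing those above $p$ and $\infty$, those ramified in $F/F'$ and those of bad reduction. Let $F_\Sigma$ be the maximal extension of $F$ unramified outside $\Sigma$, and put $G_\Sigma(\cF)=\Gal(F_\Sigma/\cF)$. Let $S$ be the set of finite primes in $\Sigma\setminus\Sss$. For $v\in S$, let $D_v$ be the quotient of $A$ from \S\ref{S:ord} if $v\mid p$, and let $D_v=A$ otherwise.

For each finite prime $v$, let $G_v\subseteq G$ be the decomposition group and $H_v=H\cap G_v$. The image $\Ga_v$ of $G_v$ in $\Ga$ has finite index $n_v$. If $v\nmid p$, then $v$ is unramified in $F_\infty$, so $G_v$ is procyclic and $H_v=1$. By (S2) and (S4), \S\ref{S:ss} applies to $F_{\infty,w}/F_v$ when $w\mid v\in\Sss$. In particular, (S1) gives $A(F_\infty)=0$.

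\begin{defn}
Let $\fs=(s_v)\in\{+,-\}^{\Sss}$, and let $\cF$ be $F^\cyc$ or $F_\infty$. The group $\Sel^\fs(E/\cF)$ consists of the classes in $H^1(G_\Sigma(\cF),A)$ that
\begin{enumerate}
\item[(i)] lie in $E(\cF_w)\otimes\Qp/\Zp$ locally at every $w\mid v\in S$;
\item[(ii)] vanish in $J^{s_v}(\cF_w)$ for every $w\mid v\in\Sss$.
\end{enumerate}
It is the direct limit of the analogous groups over the finite layers. Its dual is $X^\fs(E/\cF)$.
\end{defn}

Condition (i) means that the class vanishes in $H^1(\cF_w,D_v)$. This is \eqref{eq:CG} if $v\mid p$, and otherwise it holds because $E(\cF_w)\otimes\Qp/\Zp=0$.

\subsection{Extended Selmer groups}

We first disregard condition (ii). For a finitely generated $\La$-module $M$, let $A_M=\Hom_{\mathrm{cts}}(M,A)$, with Galois action $(gf)(x)=gf(g^{-1}x)$, and define $D_{v,M}$ in the same way. Let $\cH^i(M)$ be the cohomology of
\[
\Cone\Big(C^\bullet(G_\Sigma(F),A_M)\lra\bigoplus_{v\in S}C^\bullet(F_v,D_{v,M})\Big)[-1],
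\]
where $C^\bullet$ denotes continuous cochains. Since $A(F_\infty)=0$, the module $A_M$ has no nonzero invariants. So $\cH^0(M)=0$, and there is an exact sequence
\begin{equation}\label{eq:cone}
0\to\bigoplus_{v\in S}H^0(F_v,D_{v,M})\to\cH^1(M)\to H^1(G_\Sigma(F),A_M)\to\bigoplus_{v\in S}H^1(F_v,D_{v,M})\to\cH^2(M)\to\cdots
\end{equation}
As $A$ and $D_v$ are divisible, the cone is an exact contravariant functor of $M$. Short exact sequences of modules therefore give long exact sequences for the $\cH^i$.

\begin{lemma}\label{count}
Put $Y=\cH^1(\La)^\vee$ and $h^i=\dim_{\Fp}\cH^i(\Fp)$.
\begin{enumerate}
\item[$(a)$] The numbers $h^1$ and $h^2$ are finite, and $h^1-h^2=\sum_{v\in\Sss}[F_v:\Qp]$.
\item[$(b)$] We have $Y\otimes_\La M\cong\cH^1(M)^\vee$, naturally in $M$.
\item[$(c)$] The module $Y$ has a presentation with $h^1$ generators and $h^2$ relations.
\end{enumerate}
\end{lemma}

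\begin{proof}
(a) Take $M=\Fp$, so that $A_M=E[p]$ and $D_{v,M}=D_v[p]$. By the Poitou--Tate sequence \cite[I.4.10]{Mil}, the cokernel of $H^2(G_\Sigma(F),E[p])\to\bigoplus_{v\in\Sigma}H^2(F_v,E[p])$ is dual to $E(F)[p]=0$. The surjection $E[p]\to D_v[p]$ remains surjective on $H^2(F_v,-)$, as $F_v$ has cohomological dimension $2$. So \eqref{eq:cone} may be ended with $\bigoplus_{v\in S}H^2(F_v,D_v[p])\to0$.

For a finite Galois module $W$ killed by $p$, Tate's formulas \cite[I.2.8, I.5.1]{Mil} evaluate $\dim H^1-\dim H^0-\dim H^2$, all three terms being finite. Over $F_v$, the value is $[F_v:\Qp]\dim W$ if $v\mid p$, and $0$ otherwise. For $G_\Sigma(F)$ it is $[F:\QQ]\dim W-\sum_{v\mid\infty}\dim W(F_v)$, which is $[F:\QQ]$ when $W=E[p]$. The alternating sum of dimensions in \eqref{eq:cone} now gives
\[
h^1-h^2=[F:\QQ]-\sum_{v\in S,\ v\mid p}[F_v:\Qp]=\sum_{v\in\Sss}[F_v:\Qp].
\]

(b) The functor $M\mapsto\cH^1(M)^\vee$ is $\La$-linear, and it is right exact because $\cH^0=0$. Viewing elements of $M$ as maps $\La\to M$ gives a natural map $Y\otimes_\La M\to\cH^1(M)^\vee$. It is bijective for free $M$, and hence for all $M$ by taking a presentation.

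(c) By (b), $Y/\fm Y$ has dimension $h^1$, so the compact module $Y$ is minimally generated by $h^1$ elements. The number of relations in a minimal presentation is the dimension of $\Tor_1^\La(Y,\Fp)=\ker(Y\otimes_\La\fm\to Y)$. By (b), the sequence $0\to\fm\to\La\to\Fp\to0$ yields an exact sequence
\[
\cH^2(\Fp)^\vee\lra Y\otimes_\La\fm\lra Y .
\]
So at most $h^2$ relations are needed, and we may add trivial ones.
\end{proof}

Imposing condition (ii) will add just enough relations to make the presentation square. Fix a prime $w$ of $F_\infty$ above each finite $v\in\Sigma$, and put
\[
U_v=\La\otimes_{\Zp\ps{G_v}}D_v(F_{\infty,w})^\vee\qquad(v\in S).
\]

\begin{proposition}\label{global}
There is a $\La$-module $\tX$ with a square presentation that fits into exact sequences
\begin{align}
0\lra X^\fs(E/F_\infty)\lra\tX&\lra\bigoplus_{v\in S}U_v\lra0,\label{eq:inf}\\
0\lra X^\fs(E/F^\cyc)\lra\tX_H&\lra\bigoplus_{v\in S}(U_v)_H\lra0.\label{eq:cyc}
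\end{align}
\end{proposition}

\begin{proof}
Let $(\cF,R)$ be $(F_\infty,\La)$ or $(F^\cyc,\La_\Ga)$, and take $M=R$ in \eqref{eq:cone}. Shapiro's lemma identifies $H^1(G_\Sigma(F),A_R)$ with $H^1(G_\Sigma(\cF),A)$, and the image of $\cH^1(R)$ with the group of classes satisfying (i). Moreover, $H^0(F_v,D_{v,R})=\Hom_{\mathrm{cts},G_v}(R,D_v(F_{\infty,w}))$ is dual to $R\otimes_\La U_v$. Let $\tX(\cF)$ be the dual of the inverse image of $\Sel^\fs(E/\cF)$ in $\cH^1(R)$. We obtain an exact sequence
\[
0\lra X^\fs(E/\cF)\lra\tX(\cF)\lra\bigoplus_{v\in S}R\otimes_\La U_v\lra0 .
\]

For $v\in\Sss$, let $\loc_{v,\cF}:\cH^1(R)\to J^{s_v}(\cF_w)$ be localization at the fixed prime above $v$. An element of $\cH^1(R)$ satisfies (ii) if and only if all its $G$-translates are killed by these maps. By Lemma~\ref{count}(b), $\tX(\cF)$ is therefore the quotient of $Y\otimes_\La R$ by the submodule generated by the images of the dual maps $\loc_{v,\cF}^\vee$.

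Put $\tX=\tX(F_\infty)$. By Proposition~\ref{local}(b), it is the quotient of $Y$ by a submodule with $\sum_{v\in\Sss}[F_v:\Qp]=h^1-h^2$ generators. Lemma~\ref{count}(c) then gives a presentation of $\tX$ with $h^1$ generators and $h^1$ relations.

Finally, the projection $Y\to Y_H$ is dual to restriction from $F^\cyc$ to $F_\infty$, which commutes with localization. The map $J^{s_v}(F_{\infty,w})^\vee\to J^{s_v}(F^\cyc_w)^\vee$ is onto by Proposition~\ref{local}(a). So the projection carries the image of $\loc_{v,F_\infty}^\vee$ onto that of $\loc_{v,F^\cyc}^\vee$, and $\tX_H=\tX(F^\cyc)$.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By \eqref{eq:cyc} and Lemma~\ref{induced}, $\tX_H$ is $\La_\Ga$-torsion. Lemma~\ref{square} shows that $\tX$, and hence its submodule $X^\fs(E/F_\infty)$, is $\La$-torsion, and that $\Ak_H(\tX)=\Char_\Ga(\tX_H)$. By multiplicativity in \eqref{eq:inf} and \eqref{eq:cyc}, the Akashi series of $X^\fs(E/F_\infty)$ is well-defined, and
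\[
\Ak_H\big(X^\fs(E/F_\infty)\big)=\Char_\Ga\big(X^\fs(E/F^\cyc)\big)\cdot\prod_{v\in S}\frac{\Char_\Ga((U_v)_H)}{\Ak_H(U_v)}.
\]
By Lemma~\ref{induced}, the factor at $v$ is $1$ if $H_v=1$. If $H_v\ne1$, then $v\mid p$, and the factor is the characteristic power series of
\[
(U_v)_H=\La_\Ga\otimes_{\Zp\ps{\Ga_v}}D_v(F^\cyc_w)^\vee .
\]
By \S\ref{S:ord}, this module is finite unless the reduction at $v$ is split multiplicative. In that case it is $\La_\Ga\otimes_{\Zp\ps{\Ga_v}}\Zp=\La_\Ga/(\gamma^{n_v}-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
Put $X=X^\fs(E/F_\infty)$. The groups $X^\fs(E/F^\cyc)_\Ga$ and $(U_v)_G=D_v(F_v)^\vee$ are finite. So $X^\fs(E/F^\cyc)$ is torsion, and $\tX_G$ is finite by \eqref{eq:cyc}. The determinant of a square presentation of $\tX$ therefore has nonzero augmentation. Since this determinant kills $X$, its augmentation kills the finitely generated $\Zp$-modules $H_j(\Ga,H_i(H,X))$, which are thus finite.

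Recall that $\chi(\Ga,M)=|\Char_\Ga(M)(0)|_p^{-1}$ for a finitely generated $\La_\Ga$-module $M$ with $M_\Ga$ finite \cite[Lemma~4.2]{Gr}. By Hochschild--Serre, $\chi(G,X)$ is well-defined, and
\[
\chi(G,X)=\prod_i\chi(\Ga,H_i(H,X))^{(-1)^i}=|\Ak_H(X)(0)|_p^{-1}.
\]
By Theorem~\ref{thm:A} with $\Sm$ empty, this is $\chi(\Ga,X^\fs(E/F^\cyc))$.
\end{proof}

We close by showing that the product in Theorem~\ref{thm:A} need not be a power of $T$. The results quoted for this purpose play no part in the proofs above.

\begin{example}\label{example}
Let $p=3$, and let $B$ be the first layer of $\QQ_3^\cyc$. By weak approximation, there is a totally real quartic field $F'$ with exactly two primes $u,v$ above $3$, where $F'_u=\QQ_3$ and $F'_v=B$. In the same way, choose $E_0/F'$ with good reduction and $a_u=0$ at $u$, split multiplicative reduction at $v$ with Tate period $q$ satisfying $\log_3N_{B/\QQ_3}(q)\ne0$, and multiplicative reduction at some prime $\mathfrak l\nmid3$. Since $\sqrt5\notin\QQ_3$, the field $F'$ does not contain $\sqrt5$, so $E_0$ is modular by \cite{Box}.

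Prescribe the local components of a quadratic character at $u$, at the bad primes and at the infinite primes. If the twisted root number is $+1$, then some quadratic character $\psi$ with these components has $L(E_0\otimes\psi,1)\neq0$ \cite[Theorem~B]{FH}. The two unramified choices at $\mathfrak l$ give opposite root numbers. We can thus find such characters $\psi_1$ and $\psi_2$, both trivial at $u$ and $v$, with $\psi_1$ totally even and $\psi_2$ totally odd. As the two twists have a multiplicative prime, their Mordell--Weil and Tate--Shafarevich groups are finite \cite[Theorem~A]{Zh}.

Let $E=E_0\otimes\psi_1$, and let $F$ be the CM field cut out by $\psi_1\psi_2$. Then $u$ and $v$ split in $F$, and the $3$-primary Selmer group of $E/F$ is finite. Its map to $\Sel^\fs(E/F^\cyc)^\Ga$ has finite cokernel, because the local restriction maps have finite kernels. This is shown in \cite[\S2]{AL} above $u$ and in \cite[\S3]{Gr} elsewhere, using the condition on $q$. So $X^\fs(E/F^\cyc)$ is torsion.

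Let $F_\infty$ be the compositum of all $\mathbb Z_3$-extensions of $F$. Hypothesis (S4) holds, since the maximal abelian pro-$3$ extension of $\QQ_3$ is unramified over $\QQ_3^\cyc$. Let $v'$ be either prime of $F$ above $v$. Complex conjugation moves $v'$ and fixes a subgroup of finite index in $\cO_F^\times$. By class field theory, the inertia group of $v'$ in $G$ then has rank $3$, so $H_{v'}\ne1$. Also $n_{v'}=3$, since $F_{v'}=B$. The product in Theorem~\ref{thm:A} is therefore $((1+T)^3-1)^2$, which is not a unit multiple of $T^6$.
\end{example}

\end{document}
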